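\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.2cm,right=3.2cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\sd}{\mathsf d}
\newcommand{\sj}{\mathsf j}
\newcommand{\sn}{\mathsf n}
\newcommand{\se}{\mathsf e}
\newcommand{\dirac}{\boldsymbol\delta}
\newcommand{\nin}{n_{\rm in}}
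\newcommand{\re}{\operatorname{Re}}
\allowdisplaybreaks

\begin{document}

\title[Wave kinetic theory for MMT by cumulants]{The Wave Kinetic Theory for the Quasilinear MMT Equation by Cumulants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the quasilinear Majda--McLaughlin--Tabak equation
\[
i\partial_tu+2\pi|\nabla|^\sigma u+\lambda^2|\nabla|^\beta\Big[\big||\nabla|^\beta u\big|^2|\nabla|^\beta u\Big]=0
\]
on a circle of length $L$, with Gaussian data and $\alpha=\lambda^2/L=L^{-\gamma}$. A theorem of L\"u gives smooth, pointwise small solutions on time intervals as long as $\alpha^{-4/3+}$, and identifies their second moments with the first-order expansion of the wave kinetic equation. We give a short proof of this theorem, in its full range $\sigma\in(0,1)\cup(1,2]$, $0<\beta<\sigma/4$, and for every $\gamma\in(0,1)$.

No trees, couples or molecules are used. The generating function of the cumulants solves a closed equation, which we estimate in Fock space one interaction at a time. Its linearization bounds the gradients of all Picard iterates. Because the flow is symplectic, this one bound yields both the collision operator and the stability of the expansion.
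\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Wave kinetic theory predicts that the mean energy spectrum of a large, weakly nonlinear system of random waves obeys a closed equation of Boltzmann type. The rigorous results expand the solution in Feynman diagrams, and most of the work goes into estimating diagrams of arbitrary shape. One space dimension is particularly delicate, because some diagrams become large well before the kinetic time. Derivatives in the nonlinearity add a second problem: the expansion no longer constructs the solution.

Both problems occur for the model of Majda, McLaughlin and Tabak \cite{MMT97},
\begin{equation}\tag{MMT}\label{MMT}
i\partial_tu+2\pi|\nabla|^\sigma u+\lambda^2\cN(u)=0,\qquad \cN(u):=\Lambda\big(|\Lambda u|^2\Lambda u\big),\qquad \Lambda:=|\nabla|^\beta,
\end{equation}
posed on $\mathbb T_L=\R/L\Z$. Here $|\nabla|^s$ multiplies $e^{2\pi ikx}$ by $|k|^s$. The strength of the nonlinearity is $\alpha:=\lambda^2/L$, and the kinetic time is $T_{\rm kin}:=\alpha^{-2}/2$. For four frequencies with $k_1+k_3=k_2+k_4$, put
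\[
B:=|k_1k_2k_3k_4|^\beta,\qquad \Omega_0:=|k_1|^\sigma-|k_2|^\sigma+|k_3|^\sigma-|k_4|^\sigma .
\]
With $k_4=k$ and $\phi_j=\phi(k_j)$, the wave kinetic equation is
\begin{equation}\tag{WKE}\label{WKE}
\begin{gathered}
\partial_tn=\cK(n),\qquad \cK(\phi)(k):=\int_{\R^2}B^2F_\phi\,\dirac(\Omega_0)\,dk_1\,dk_3,\\
F_\phi:=\phi_1\phi_2\phi_3-\phi_4(\phi_2\phi_3-\phi_1\phi_3+\phi_1\phi_2).
\end{gathered}
\end{equation}
The integral over the resonant set is written out in \eqref{dirac}. L\"u \cite{Lu26} justified the first-order expansion of \eqref{WKE} up to times of order $T_{\rm kin}^{2/3-}$. The purpose of this paper is to prove that theorem without diagrams.

\subsection{Statement of the results}
Let $\Z_L=L^{-1}\Z$ and $\widehat u(k)=\int_{\mathbb T_L}ue^{-2\pi ikx}dx$. We fix a Schwartz function $\nin\ge0$ and independent standard complex Gaussians $g_k$, and take
\begin{equation}\label{data}
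u(0,x)=\frac1L\sum_{k\in\Z_L}\sqrt{\nin(k)}\,g_k\,e^{2\pi ikx}.
\end{equation}

\begin{theorem}\label{thm:main}
Fix $\sigma\in(0,1)\cup(1,2]$, $\beta\in(0,\sigma/4)$, $\gamma,\delta\in(0,1)$ and $A>0$. Let $\alpha=L^{-\gamma}$, and suppose that
\begin{equation}\label{T}
1\le T\le\begin{cases}L^{-\delta}\min\{L,\ \alpha^{-4/3}\},&\sigma<1,\\[2pt]
L^{-\delta}\min\{L,\ \alpha^{-4/3},\ \alpha^{-1/(\sigma/2-\beta)}\},&\sigma>1.\end{cases}
\end{equation}
For $L$ large, with probability at least $1-L^{-A}$, the problem \eqref{MMT}, \eqref{data} has a unique smooth solution on $[0,T]$, and
\begin{equation}\label{bounds}
\sup_{[0,T]}\|u\|_{H^{10}}\le L^\delta,\qquad \sup_{[0,T]}\sum_{i=0}^2\|\partial_x^iu\|_\infty\le L^{-1/2+\delta}.
\end{equation}
Furthermore, there is $\delta'>0$ such that for $L^\delta\le t\le T$,
\begin{equation}\label{kinetic}
\sup_{k\in\Z_L}\Big|\E|\widehat u(t,k)|^2-\nin(k)-\frac t{T_{\rm kin}}\cK(\nin)(k)\Big|\le L^{-\delta'}\frac t{T_{\rm kin}}.
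\end{equation}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item We follow the convention of \cite{Lu26} that $\widehat u=0$ in \eqref{kinetic} when there is no smooth solution on $[0,T]$.
\item Theorem~\ref{thm:main} contains \cite[Theorem 1.1]{Lu26}. The time used there satisfies \eqref{T}, and the range $t\ge L^{0+}$ is covered by decreasing $\delta$. We need neither the smallness of $\gamma$ nor the further restriction $T\ll L^{(1+\gamma)(1+2\beta)/2}$ imposed there. The exponent $4/3$ is not improved.
\item If $\sigma>1$, then $F_\phi$ vanishes on the resonant set, so $\cK=0$.
\end{enumerate}
\end{remark}

It is convenient to work with $v=L^{1/2}u$, which has pointwise size one and solves
\begin{equation}\label{v}
\partial_tv=2\pi i|\nabla|^\sigma v+i\alpha\cN(v).
\end{equation}
Its coefficients in the orthonormal basis $e_k=L^{-1/2}e^{2\pi ikx}$ are $v_k=\widehat u(k)$. The proof has a probabilistic half and a deterministic half. The first concerns the sum $V$ of the Picard iterates of order at most $N$, with the data cut off at frequency $L^\eta$. It is defined in Section~\ref{sec:red}.

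\begin{theorem}\label{thm:V}
Under the hypotheses of Theorem~\ref{thm:main}, let $N\ge1$ be fixed and let $\eta>0$ be small enough. Then \eqref{kinetic} holds with $V_k(t)$ in place of $\widehat u(t,k)$.
\end{theorem}

The second concerns the Galerkin approximations
\begin{equation}\label{galerkin}
\partial_tv=2\pi i|\nabla|^\sigma v+i\alpha P_{\le R'}\cN(v),\qquad v=P_{\le R'}v,
\end{equation}
where $P_{\le R'}$ is the sharp projection to $|k|\le R'$. Their solutions are global, since they conserve mass.

\begin{theorem}\label{thm:energy}
Let $0<\beta<\sigma/4\le1/2$, $0<\alpha\le1\le L$ and $t\le L$. If $v$ solves \eqref{galerkin} and $\sup_{[0,t]}\|v\|_{H^3}\le L$, then for every $s\ge3$,
\[
\sup_{[0,t]}\|v\|_{H^s}\le C_s\big(\|v(0)\|_{H^s}+L^{C_s}\big),
\]
where $C_s$ depends only on $s,\sigma,\beta$.
\end{theorem}

\subsection{Further relevant literature}
For the cubic Schr\"odinger equation in high dimensions, the kinetic equation was derived by Deng and Hani \cite{DH23a,DH23b}, who introduced molecules and found the cancellation of irregular chains. In one dimension, Vassilev \cite{Vas24} reached $T\sim\alpha^{-5/4+}$ for \eqref{MMT} with $\beta=0$. Deng, Ionescu and Pusateri \cite{DIP25a,DIP25b} reached the scale corresponding to $\alpha^{-4/3+}$ for gravity water waves, and introduced the strategy of pairing an expansion with energy estimates. Vassilev and Wu \cite{VW26} reached the same scale for the $\beta$-FPUT chain. These one-dimensional results, like \cite{Lu26}, rest on counting algorithms for molecules.

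Our deterministic argument follows the plan of \cite[Section~10]{Lu26}. From there we take the comparison with a frequency-localized expansion, the use of a normal form in $L^2$ for the high frequencies of the error, and the interpolation with a polynomial Sobolev bound. The elementary lattice counts in Section~\ref{sec:count} also follow \cite{DIP25b,Lu26}. Everything we use from these papers is proved again below.

The other tools are classical. The equation for the generating function is due to Hopf \cite{Hop52}. Cumulant hierarchies for weakly nonlinear waves were developed by Lukkarinen and Marcozzi \cite{LM16}; see also \cite{LS11,DH23b} and the recent papers \cite{EV26,LPV26}. The norm we use is Bargmann's \cite{Bar61}. Lemma~\ref{lem:young} is an endpoint form of Young's integral \cite{You36}, which Chouk and Gubinelli \cite{CG15} applied to dispersive equations. A related reduction of a Dyson series to operator norms appears in work of Black, Drogin and Hern\'andez on the Anderson model. Polynomial Sobolev bounds from lower-order energy increments go back to \cite{Bou96,Sta97}. What is new, as far as we know, is the estimate of the cumulant equation in Section~\ref{sec:cum} and the way it is combined with symplecticity.

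\subsection{Ideas of proof}
Two small quantities govern the argument:
\begin{equation}\label{theta}
\epsilon:=\alpha T^{1/2},\qquad\theta:=\alpha T^{3/4};\qquad \alpha\le\epsilon\le\theta\le L^{-3\delta/4},\qquad \alpha T\epsilon=\theta^2 .
\end{equation}

\subsubsection{Propagation of randomness}
Let $Z$ be the non-Gaussian part of the cumulant generating function. It solves an equation with a source, a linear term, and quadratic and cubic terms. We measure $Z$ in $\ell^2$, per unit volume.
\begin{enumerate}
\item \textbf{Source and linear term.} The source creates cumulants of size $\epsilon$. The time integral of the linear term has operator norm about $\theta$, by a Hilbert--Schmidt bound for a single interaction. The cancellation of irregular chains appears as an explicit factor $n(k)-n(k')$ in \eqref{cancel}.
\item \textbf{Nonlinear terms.} Here no oscillation is needed. The trivial bound gives the relative size $\alpha T\epsilon=\theta^2$, which is small when $T\ll\alpha^{-4/3}$.
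\item \textbf{Gradients.} Varying the initial data linearizes the equation for $Z$. The same estimates, with duality, then bound the gradient of each Picard iterate.
\item \textbf{Symplecticity.} A Poisson bracket identity, the classical analogue of the optical theorem, expresses the change of the second moment through the iterates of positive order and their gradients. Only the first iterate has to be computed.
\end{enumerate}
These steps replace enhanced trees, the time-dependent renormalization, splicing, the molecule algorithm and flower trees.

\subsubsection{Energy estimate}
Polynomial growth of Sobolev norms is all we need. We therefore integrate by parts in time only where $|\Omega_0|$ is as large as possible. There are no small divisors, and the resonant set plays no role.

\subsubsection{Bootstrap argument}
The derivative of $V$ with respect to the data almost solves the linearized equation. Its symplectic adjoint almost inverts it. This controls the low frequencies of $v-V$ with a fixed polynomial loss, which is harmless because the residual of $V$ is smaller than any given power of $L$.

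\subsection{Organization of the paper}
Section~\ref{sec:pre} fixes notation. Section~\ref{sec:exp} derives the cumulant equation and states the main estimate, which is proved in Sections~\ref{sec:est} and~\ref{sec:cum}. Theorems~\ref{thm:V}, \ref{thm:energy} and~\ref{thm:main} are proved in Sections~\ref{sec:mom}, \ref{sec:energy} and~\ref{sec:main}, respectively.

\section{Preliminaries}\label{sec:pre}

\subsection{Parameters and multipliers}
Given the parameters of Theorem~\ref{thm:main}, we choose in turn a large number $Q$, an integer $N$ with $3\delta N/4\ge Q+5$, and a small $\eta>0$. Then we take $L$ large. In particular $\theta^N\le L^{-Q-5}$. Set
\[
D:=L^\eta,\qquad R:=D^3,\qquad \Z_{L,R}:=\{k\in\Z_L:|k|\le R\},\qquad P:=P_{\le R}.
\]
We write $X\prec Y$ if $X\le CD^CY$, where $C$ may depend on $N$ and the fixed parameters, but not on $\eta$, $L$ or $T$. Thus $R\prec1$ and $\log L\prec1$. Since $\eta$ is chosen after $N$, these losses are smaller than any prescribed positive power of $L$.

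We use $\|f\|_{H^s}^2=\sum\langle k\rangle^{2s}|f_k|^2$, where $f=\sum f_ke_k$. For a complex number $c$ we write $c^+=c$ and $c^-=\bar c$.

\begin{lemma}\label{lem:mult}
Let $f$ have frequencies in $[-\rho,\rho]$, where $\rho\le R$. If $m$ is even and monotone on $[0,\rho]$, then $\|m(\nabla)f\|_\infty\prec\sup_{[0,\rho]}|m|\,\|f\|_\infty$. Multiplication by $f$ has norm $\prec\|f\|_\infty$ on $H^s$ for $|s|\le1$.
\end{lemma}

\begin{proof}
Summation by parts writes $m(\nabla)f$ as a combination of the functions $P_{\le r}f$, $r\le\rho$, whose coefficients have absolute sum at most $3\sup|m|$. The Dirichlet kernels have $L^1$ norm $O(\log L)$. The second claim follows from Bernstein's inequality for $s=1$, and then from duality and interpolation.
\end{proof}

\subsection{The Fock norm}
Let $J=(J_\xi)$ be indeterminates indexed by $\xi=(k,\pm)\in\Z_{L,R}\times\{\pm\}$. We give polynomials in $J$ the Hilbert norm in which the monomials $J^\nu$ are orthogonal and $\|J^\nu\|^2=\nu!$. The adjoint of multiplication by $J_\xi$ is then $\partial_\xi=\partial/\partial J_\xi$. For a homogeneous polynomial of degree $j$, this norm is $\sqrt{j!}$ times the $\ell^2$ norm of its symmetric coefficient tensor.

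Symmetrization does not increase $\ell^2$ norms. Hence, on polynomials of bounded degree, and with constants depending only on the degrees,
\begin{gather}
\|YY'\|\lesssim\|Y\|\|Y'\|,\label{prod}\\
\Big\|\sum H(\xi_1,\dots,\xi_i;\xi_1',\dots,\xi_j')J_{\xi_1}\cdots J_{\xi_i}\partial_{\xi_1'}\cdots\partial_{\xi_j'}Y\Big\|\lesssim\|H\|_{\ell^2\to\ell^2}\|Y\|.\label{kernel}
\end{gather}
All degrees below are bounded in terms of $N$.

\subsection{Gaussian polynomials}
Fix a smooth even $\psi:\R\to[0,1]$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Put
\[
n(k)=n_k:=\psi(k/D)^2\nin(k),\qquad G:=\sum_kn_kJ_{k,+}J_{k,-}.
\]
The Schwartz seminorms of $n$ are bounded uniformly in $L$, and those of $\nin-n$ decay faster than any power of $L$.

Let $y=(y_k)_{k\in\Z_{L,R}}$, write $y_{k,\pm}=y_k^\pm$, and set $J\cdot y=\sum J_\xi y_\xi$. For a polynomial $f$ in $y,\bar y$, let $\nabla f=(\partial f/\partial y_\xi)_\xi$. Expectations are always taken at $y_k=\sqrt{n_k}g_k$, after any differentiation. We use the following standard facts \cite{Jan97}. If $\deg f\le d$ and $p\ge2$, then
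\begin{gather}
(\E|f|^p)^{1/p}\le(p-1)^{d/2}(\E|f|^2)^{1/2},\label{hyper}\\
\E[\bar y_kf]=n_k\E[\partial f/\partial y_k],\qquad \E|f-\E f|^2\le\|n\|_\infty\E|\nabla f|^2,\label{ibp}\\
\E e^{J\cdot y}=e^G,\qquad \big\|\E[fe^{J\cdot y-G}]\big\|^2\le(1+\|n\|_\infty)^d\,\E|f|^2.\label{bessel}
\end{gather}
The last bound is Bessel's inequality. Indeed, $e^{J\cdot y-G}=\sum_\nu(\sqrt nJ)^\nu{:}g^\nu{:}/\nu!$, where the Wick monomials ${:}g^\nu{:}$ are orthogonal and have second moment $\nu!$. In particular, $\E[fe^{J\cdot y-G}]$ is a polynomial of degree at most $d$.

\section{Cumulant Expansions}\label{sec:exp}

\subsection{First reductions}\label{sec:red}
We absorb the mean frequency shift into the dispersion relation:
\[
M:=\frac1L\sum_k|k|^{2\beta}n_k\lesssim1,\qquad \omega(k):=|k|^\sigma+\frac{\alpha M}\pi|k|^{2\beta}.
\]
Let $\Omega:=\omega(k_1)-\omega(k_2)+\omega(k_3)-\omega(k_4)$. The functions $b_k(t,x):=|k|^\beta e^{2\pi it\omega(k)}e_k(x)$ satisfy
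\begin{equation}\label{four}
\int b_{k_1}\bar b_{k_2}b_{k_3}\bar b_{k_4}\,dx=L^{-1}Be^{2\pi it\Omega}\,\mathbf 1_{k_1+k_3=k_2+k_4}.
\end{equation}
For a real parameter $z$, consider the system on $\Z_{L,R}$
\begin{equation}\label{a}
\partial_ta_k=iz\alpha\int\bar b_k\,(|\phi|^2-2M)\phi\,dx,\qquad \phi:=\sum_ka_kb_k,\qquad a(0)=y.
\end{equation}
When $z=1$, the function $\sum e^{2\pi it\omega(k)}a_ke_k$ solves \eqref{galerkin} with $R'=R$. Let $a=\sum_{m\ge0}z^ma^{(m)}$ be the Taylor series in $z$, and define
\[
V^{(m)}:=\sum_ke^{2\pi it\omega(k)}a_k^{(m)}e_k,\qquad V:=\sum_{m=0}^NV^{(m)}.
\]

Each $a_k^{(m)}$ is a polynomial in $y,\bar y$ of degree at most $2m+1$. In each of its monomials the signs add up to $1$ and the signed frequencies add up to $k$. So the joint law of the iterates is invariant under the phase rotations $a_k\mapsto e^{i\vartheta}a_k$ and the translations $a_k\mapsto e^{2\pi ikx}a_k$.

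The system \eqref{a} is Hamiltonian, so its flow preserves the Poisson bracket
\[
\{f,g\}:=\sum_p\Big(\frac{\partial f}{\partial y_p}\frac{\partial g}{\partial\bar y_p}-\frac{\partial f}{\partial\bar y_p}\frac{\partial g}{\partial y_p}\Big).
\]
We need two forms of this fact. First, comparing powers of $z$ in $\{a_k,\bar a_k\}=1$ gives
\begin{equation}\label{poisson}
2\re\frac{\partial a_k^{(m)}}{\partial y_k}=-\sum_{i+j=m,\ i,j\ge1}\big\{a_k^{(i)},\overline{a_k^{(j)}}\big\},\qquad m\ge1.
\end{equation}
Second, for a real-linear operator $X$ let $X^\dagger:=-iX^{\mathsf T}i$, where the transpose refers to $(f,g)=\re\int f\bar g$. Then $(XY)^\dagger=Y^\dagger X^\dagger$, and $(iS)^\dagger=-iS$ when $S$ is symmetric. The derivative $X$ of a Hamiltonian flow satisfies $XX^\dagger=1$. Hence the derivatives $W^{(m)}:=D_yV^{(m)}$, viewed as operators on $PL^2$, satisfy
\begin{equation}\label{symp}
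\sum_{i+j=m}W^{(i)}W^{(j)\dagger}=\mathbf 1_{m=0}.
\end{equation}

\subsection{The cumulant equation}
We regard $\Xi:=e^{J\cdot a(t)}$ as a formal power series in $z$ and $J$. Its coefficients are polynomials in $y,\bar y$, so no question of convergence arises. Define $Z=\sum_{m\ge1}z^mZ^{(m)}$ by
\[
\E\,\Xi=e^{G+Z},
\]
so that $Z(0)=0$. The series $Z$ has no constant term. It is invariant under $J_{k,\pm}\mapsto e^{\pm i\vartheta}J_{k,\pm}$, so it is even. It is also \emph{translation invariant}, that is, invariant under $J_{k,\pm}\mapsto e^{\pm2\pi ikx}J_{k,\pm}$.

Introduce the following objects, which depend on $(t,x)$:
\[
\sd_\pm:=\sum_kb_k^\pm\partial_{k,\pm},\qquad \sj_\pm:=\sum_kb_k^\mp J_{k,\pm},\qquad \sn_\pm:=\sd_\pm G=\sum_kn_kb_k^\pm J_{k,\mp}.
\]
Subscripts $\pm$ on $G$, $Z$ and $Y$ will denote $\sd$-derivatives, as in $Z_{+-}=\sd_+\sd_-Z$. Since $\sd_\pm\Xi=\phi^\pm\Xi$, equation \eqref{a} gives Hopf's equation
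\begin{equation}\label{hopf}
\partial_t\Xi=iz\alpha\sum_\pm\pm\int\sj_\pm(\sd_+\sd_--2M)\sd_\pm\Xi\,dx.
\end{equation}
This equation is linear and its coefficients do not involve $y$, so $\E\,\Xi$ solves it too. Insert $e^{G+Z}$ and use $G_{+-}=M$, $G_{\pm\pm}=0$. The terms containing $M$ cancel, leaving
\begin{equation}\label{Z}
\begin{split}
\partial_tZ=iz\alpha\sum_\pm\pm\int\sj_\pm\Big[&Z_{\pm\pm\mp}+2Z_{+-}(\sn_\pm+Z_\pm)+Z_{\pm\pm}(\sn_\mp+Z_\mp)\\
&+(\sn_\pm+Z_\pm)^2(\sn_\mp+Z_\mp)\Big]dx.
\end{split}
\end{equation}
We write the right side as $z[\cS+\cA Z+\cB(Z,Z)+\cC(Z,Z,Z)]$, where $\cB$ and $\cC$ are symmetric and multilinear. Here $\cA=\cA_1+\cA_2+\cA_3$, and
\begin{align*}
\cS&=i\alpha\sum_\pm\pm\int\sj_\pm\sn_\pm^2\sn_\mp\,dx,\\
\cA_1Z&=i\alpha\sum_\pm\pm\int\sj_\pm\big(2\sn_+\sn_-Z_\pm+\sn_\pm^2Z_\mp\big)dx,\\
\cA_2Z&=i\alpha\sum_\pm\pm\int\sj_\pm\sn_\mp Z_{\pm\pm}\,dx+2i\alpha\int(\sj_+\sn_+-\sj_-\sn_-)Z_{+-}\,dx,\\
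\cA_3Z&=i\alpha\sum_\pm\pm\int\sj_\pm Z_{\pm\pm\mp}\,dx.
\end{align*}
By induction, $Z^{(m)}$ is a polynomial of degree at most $2m+2$. The last term of $\cA_2$ contains a cancellation:
\begin{equation}\label{cancel}
\sj_+\sn_+-\sj_-\sn_-=\sum_{k_3,k_4}(n_{k_3}-n_{k_4})\,b_{k_3}\bar b_{k_4}J_{k_3,-}J_{k_4,+}.
\end{equation}

Let $Z_{[j]}$ denote the part of $Z$ of degree $j$ in $J$. By the two invariances, $Z_{[2]}$ is a combination of the monomials $J_{k,+}J_{k,-}$. So $(Z_{[2]})_{\pm\pm}=0$, and $(Z_{[2]})_{+-}$ does not depend on $x$. The operator $\int(\sj_+\sd_+-\sj_-\sd_-)dx$ annihilates each $J_{k,+}J_{k,-}$, and hence $G+Z_{[2]}$. The quadratic part of \eqref{Z} therefore reduces to
\begin{equation}\label{Z2}
\partial_tZ_{[2]}=z\cA_3Z_{[4]}.
\end{equation}

\subsection{The linearized equation}
Let $U=(U_\xi)$ be any family of polynomials in $y,\bar y$ of degree at most $2N$, independent of $t$ and $z$. Put $\|U\|^2:=\E\sum|U_\xi|^2$ and
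\[
Y=\sum_{m\ge0}z^mY^{(m)}:=\frac{\E[U\cdot\nabla\Xi]}{\E\,\Xi}.
\]
The numerator also solves \eqref{hopf}. Differentiating $\log\E[\Xi+sU\cdot\nabla\Xi]$ at $s=0$, we find that $Y$ solves the linearization of \eqref{Z}:
\begin{equation}\label{Y}
\partial_tY=z\big[\cA Y+2\cB(Y,Z)+3\cC(Y,Z,Z)\big],\qquad Y(0)=\sum_\xi J_\xi\,\E[U_\xi e^{J\cdot y-G}].
\end{equation}
By \eqref{bessel} and \eqref{kernel}, $Y(0)$ is a polynomial with $\|Y(0)\|\lesssim\|U\|$. Each $Y^{(m)}$ is then a polynomial of degree at most $2N+2m+1$. The part of $Y$ of degree one is
\begin{equation}\label{Y1}
Y_{[1]}=J\cdot\E[U\cdot\nabla a(t)].
\end{equation}
Since $\sn_\pm$ and $Z_\pm$ vanish at $J=0$, it satisfies
\begin{equation}\label{Y1eq}
\partial_tY_{[1]}=z\big[\cA_3Y_{[3]}+2\cB(Y_{[1]},Z_{[2]})_{[1]}\big].
\end{equation}

\subsection{Statement of the main estimate}
All the probabilistic input to Theorem~\ref{thm:main} comes from the following bound.

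\begin{proposition}\label{prop:main}
For $1\le m\le N$, $k\in\Z_{L,R}$ and $t\in[0,T]$,
\[
\E|a_k^{(m)}(t)|^2+\E|\nabla a_k^{(m)}(t)|^2\prec\epsilon^2\theta^{2m-2}.
\]
\end{proposition}

\section{Counting and Integral Estimates}\label{sec:est}

\subsection{The counting estimates}\label{sec:count}
Let $\cI:=\{p\in\R:T^{-1/2}\le|p|\le R\}$. We claim that $\omega''$ has one sign on $\cI$, and that
\begin{equation}\label{convex}
|\omega''(p)|\gtrsim R^{-2},\qquad|\omega'(p)-\omega'(p')|\gtrsim R^{-2}|p-p'|\qquad(p,p'\in\cI).
\end{equation}
If $\sigma<1$, both powers in $\omega$ are concave on each half-line. If $\sigma>1$, the second derivative of the correction, divided by that of $|p|^\sigma$, is $O(\alpha T^{\sigma/2-\beta})=o(1)$ by \eqref{T}. In either case $|\omega''(p)|\gtrsim|p|^{\sigma-2}$, which proves the claim for $p,p'$ of equal sign. For opposite signs, use that $\omega'$ is odd and that $\omega'(p)\ge\sigma p^{\sigma-1}\ge\sigma R^{-2}p$ for $0<p\le R$.

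For an interval $I$, let $\se_I(\mu):=\int_Ie^{2\pi it\mu}dt$.

\begin{lemma}\label{lem:count}
Let $I\subset[0,T]$ have length $\tau$. For all $j\in\{1,2,3,4\}$ and $k,h\in\Z_L$,
\begin{gather}
L^{-2}\sum_{k_j=k}|\se_I(\Omega)|^2\prec\tau,\label{c3}\\
L^{-2}\sum_{k_1+k_3=h}|\se_I(\Omega)|^2+L^{-2}\sum_{k_1-k_2=h}h^2|\se_I(\Omega)|^2\prec\tau^{3/2}.\label{c2}
\end{gather}
The sums run over $k_1,\dots,k_4\in\Z_{L,R}$ with $k_1+k_3=k_2+k_4$.
\end{lemma}

\begin{proof}
For $\tau\le1$, use $|\se_I|\le\tau$. Now let $1\le\tau\le T\le L$. Since $|\se_I(\mu)|^2\lesssim\tau^2\langle\tau\mu\rangle^{-2}$, it suffices to count the terms for which $\Omega$ lies in an arbitrary interval of length $1/\tau$. We need $\prec L^2/\tau$ terms for \eqref{c3}. For \eqref{c2} we need $\prec L^2\tau^{-1/2}$, where the terms of the second sum have weight $h^2$.

Only $O(L\tau^{-1/2})$ points of $\Z_{L,R}$ lie outside $\cI$. For an interval $\Delta$ of length $1/\tau$, apply \eqref{convex} on each of $O(1)$ intervals of values of $p$. The second-derivative bound and the first-derivative bound give, respectively,
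\begin{align}
\#\{p:\ p,h-p\in\Z_{L,R},\ \omega(p)+\omega(h-p)\in\Delta\}&\prec L\tau^{-1/2},\label{plus}\\
\#\{p\in\Z_L:\ p,p-h\in\cI,\ \omega(p)-\omega(p-h)\in\Delta\}&\prec1+L\min\{1,(\tau|h|)^{-1}\}.\label{minus}
\end{align}
For \eqref{c2}, fix $k_4$, in $\prec L$ ways. Then count $k_1$ by \eqref{plus} in the first sum and by \eqref{minus} in the second. The weight $h^2$ absorbs $|h|^{-1}$, and the points with $k_1$ or $k_2$ outside $\cI$ add $O(L\tau^{-1/2})$.

For \eqref{c3}, we may take $j=4$ by symmetry. If $k_2\notin\cI$, fix $k_2$ and apply \eqref{plus}; this gives $\prec L^2/\tau$ terms. The case $k_1,k_3\notin\cI$ gives $O(L^2/\tau)$ terms directly. In the remaining case we may assume $k_1,k_2\in\cI$. Summing \eqref{minus} over $h=k_4-k_3$ gives $\prec L+L^2\tau^{-1}\log L\prec L^2/\tau$ terms.
\end{proof}

\subsection{The integral estimate}
For a function on $[0,T]$ with values in a finite-dimensional normed space, put
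\[
\|Y\|_*:=\sup_t\|Y(t)\|+T^{1/2}\sup_{s\ne t}\frac{\|Y(t)-Y(s)\|}{|t-s|^{1/2}}.
\]
We always have $\|\int_0^tY\|_*\le2T\sup\|Y\|$. Oscillation improves this as follows.

\begin{lemma}\label{lem:young}
Let $X(t)$ be a continuous family of linear maps. Suppose that $\|X(t)\|\le H$, and that $\|\int_IX\|\le H|I|^{1/2}$ for all intervals $I\subset[0,T]$. Then
\[
\Big\|\int_0^tX(s)Y(s)\,ds\Big\|_*\lesssim HT^{1/2}\log(2T)\,\|Y\|_*.
\]
\end{lemma}

\begin{proof}
Let $\|Y\|_*=1$ and $|I|=\tau$. Divide $I$ into $2^j$ equal intervals, and let $Y_j$ be the step function that agrees with $Y$ at their left endpoints. Then $\|\int_IXY_0\|\le H\tau^{1/2}$, and
\[
\Big\|\int_IX(Y_{j+1}-Y_j)\Big\|\le2^j\cdot H(2^{-j}\tau)^{1/2}\cdot(2^{-j}\tau/T)^{1/2}\le H\tau^{1/2}.
\]
Once $2^j\ge T$, we also have $\|\int_IX(Y-Y_j)\|\le H\tau\cdot\tau^{1/2}/T\le H\tau^{1/2}$. Summing gives $\|\int_IXY\|\lesssim H\tau^{1/2}\log(2T)$, which is the claim.
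\end{proof}

\section{Bounds on the Cumulants}\label{sec:cum}

\subsection{A single interaction}

\begin{lemma}\label{lem:linear}
For polynomials $Y(t)$ of bounded degree,
\[
\Big\|\int_0^t\cS\Big\|_*\prec L^{1/2}\epsilon,\qquad \Big\|\int_0^t\cA Y\Big\|_*\prec\theta\|Y\|_*,\qquad \Big\|\int_0^t\cA_3Y\Big\|_*\prec\epsilon\|Y\|_*.
\]
\end{lemma}

\begin{proof}
Let $|I|=\tau$. By \eqref{four}, each term of $\int_I\cS$ or $\int_I\cA_j$ has the form \eqref{kernel}, with four indices in all. Its kernel is supported on $k_1+k_3=k_2+k_4$ and has size $\prec\alpha L^{-1}|\se_I(\Omega)|$. Summing \eqref{c3} over $k$ gives $\|\int_I\cS\|\prec\alpha(L\tau)^{1/2}$, which is the first bound.

The kernels of $\cA_j$ are block diagonal. So their operator norms are at most the largest Hilbert--Schmidt norm of a block. For $\cA_1$ and $\cA_3$, a block is obtained by fixing the frequency that stands alone on its side, and \eqref{c3} gives
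\[
\Big\|\int_I\cA_1\Big\|+\Big\|\int_I\cA_3\Big\|\prec\alpha\tau^{1/2}.
\]
For the first part of $\cA_2$, the blocks are labelled by $h=k_1+k_3=k_2+k_4$. For the second part, they are labelled by $h=k_1-k_2=k_4-k_3$, and \eqref{cancel} supplies the extra factor $|n_{k_3}-n_{k_4}|\lesssim|h|$. Hence \eqref{c2} gives
\[
\Big\|\int_I\cA_2\Big\|\prec\alpha\tau^{3/4}\le\alpha T^{1/4}\tau^{1/2}.
\]
The same Hilbert--Schmidt bound, with $1$ in place of $\se_I$, gives $\|\cA_j(t)\|\prec\alpha$. Now apply Lemma~\ref{lem:young}.
\end{proof}

\begin{lemma}\label{lem:nonlinear}
Let $Y,Z,Z'$ be polynomials of bounded degree, with $Z$ and $Z'$ translation invariant. Then
\[
\|\cB(Y,Z)\|\prec\alpha L^{-1/2}\|Y\|\|Z\|,\qquad\|\cC(Y,Z,Z')\|\prec\alpha L^{-1}\|Y\|\|Z\|\|Z'\|.
\]
\end{lemma}

\begin{proof}
Since $\sum_k|b_k|^2\prec1$, the operators $\sd_\pm$ and the polynomials $\sn_\pm$ have norm $\prec1$. Since the $b_k$ are orthogonal in $x$,
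\[
\int\|\sd_\pm Y\|^2dx=\sum_k|k|^{2\beta}\|\partial_{k,\pm}Y\|^2\prec\|Y\|^2.
\]
This has three consequences.
\begin{enumerate}
\item If $Y_\bullet$ is a first or second $\sd$-derivative of $Y$, then $\int\|Y_\bullet\|^2dx\prec\|Y\|^2$.
\item Translations act unitarily, so $\|Z_\bullet\|$ does not depend on $x$. Thus $\|Z_\bullet\|\prec L^{-1/2}\|Z\|$ for every $x$, and likewise for $Z'$.
\item The adjoint of $\sj_\pm$ is $\sd_\pm$. So $\|\int\sj_\pm f\,dx\|^2\prec\int\|f\|^2dx$ for any family $f(x)$ of polynomials of bounded degree.
\end{enumerate}
Each term of $\cB(Y,Z)$ is a constant times $\alpha\int\sj_\pm Y_\bullet Z_\bullet\,dx$, possibly with a factor $\sn_+$ or $\sn_-$. Each term of $\cC(Y,Z,Z')$ is a constant times $\alpha\int\sj_\pm Y_\bullet Z_\bullet Z'_\bullet\,dx$. The lemma follows from these three facts and \eqref{prod}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}
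We first show that
\begin{equation}\label{Zbound}
\|Z^{(m)}\|_*\prec L^{1/2}\epsilon\theta^{m-1},\qquad1\le m\le N.
\end{equation}
For $m=1$ this is the bound on $\cS$. Assume it up to order $m$, and take the coefficient of $z^{m+1}$ in \eqref{Z}. Lemmas~\ref{lem:linear} and~\ref{lem:nonlinear} give
\[
L^{-1/2}\|Z^{(m+1)}\|_*\prec\theta\cdot\epsilon\theta^{m-1}+\alpha T\epsilon^2\theta^{m-2}+\alpha T\epsilon^3\theta^{m-3}\le3\epsilon\theta^m,
\]
by \eqref{theta}. This proves \eqref{Zbound}. Equation \eqref{Z2} then yields a better bound in degree two:
\begin{equation}\label{Z2bound}
Z_{[2]}^{(1)}=0,\qquad\|Z_{[2]}^{(m)}\|_*\prec L^{1/2}\epsilon^2\theta^{m-2}\quad(2\le m\le N).
\end{equation}

The same induction applies to \eqref{Y}. Let $\|U\|\le1$. We start from $\|Y^{(0)}\|_*=\|Y(0)\|\lesssim1$, and the inductive step is
\[
\|Y^{(m+1)}\|_*\prec\theta\cdot\theta^m+\alpha T\epsilon\theta^{m-1}+\alpha T\epsilon^2\theta^{m-2}\le3\theta^{m+1}.
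\]
So $\|Y^{(m)}\|_*\prec\theta^m$ for $m\le N$. Insert this and \eqref{Z2bound} into \eqref{Y1eq}. For $m\ge1$ and general $U$, we obtain
\begin{equation}\label{Y1bound}
\|Y_{[1]}^{(m)}\|_*\prec\big(\epsilon\theta^{m-1}+\alpha T\epsilon^2\theta^{m-3}\big)\|U\|=2\epsilon\theta^{m-1}\|U\|.
\end{equation}

Now fix $m$, $k$ and $t_0\in[0,T]$, and choose $U=\overline{\nabla a_k^{(m)}(t_0)}$. By \eqref{Y1}, the coefficient of $J_{k,+}$ in $Y^{(m)}_{[1]}(t_0)$ is $\|U\|^2$. So \eqref{Y1bound} gives $\|U\|\prec\epsilon\theta^{m-1}$, which is the gradient bound. Finally, $\E a_k^{(m)}=0$ by phase invariance, and the Poincar\'e inequality in \eqref{ibp} bounds $\E|a_k^{(m)}|^2$. \qed

\section{Proof of Theorem \ref{thm:V}}\label{sec:mom}

Throughout this section $k_4=k$ is fixed, $k_2=k_1+k_3-k$, and $h=k_3-k$. Let $K=\max_j\langle k_j\rangle$. For $h\ne0$, the phase $\Omega_0$ is strictly monotone in $k_1$ on each component of $\R\setminus\{0,-h\}$. As in \eqref{convex}, $|\partial_{k_1}\Omega_0|\gtrsim|h|K^{-2}$. The integral in \eqref{WKE} means
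\begin{equation}\label{dirac}
\int\Phi\,\dirac(\Omega_0)\,dk_1dk_3=\int\sum_{k_1:\ \Omega_0=0}\frac{\Phi}{|\partial_{k_1}\Omega_0|}\,dk_3.
\end{equation}
The sum has at most three terms and $K\gtrsim\langle h\rangle$. Therefore
\begin{equation}\label{small}
|\Phi|\le\nu\min\{1,|h|\}^{1/2}K^{-5}\quad\Longrightarrow\quad\int|\Phi|\,\dirac(\Omega_0)\,dk_1dk_3\lesssim\nu.
\end{equation}
The function $F_\phi$ vanishes when $k_1=k$ or $k_3=k$, and any three of the frequencies control the fourth. So for Schwartz $\phi$,
\begin{equation}\label{Fbound}
|F_\phi|\lesssim\min\{1,|h|,|k_1-k|\}K^{-10}.
\end{equation}
In particular $\cK(\phi)$ is bounded. The same argument for $F_{\nin}-F_n$ gives
\begin{equation}\label{replace}
\|\nin-n\|_\infty+\|\cK(\nin)-\cK(n)\|_\infty\le L^{-10}.
\end{equation}

\begin{proposition}\label{prop:limit}
Let $\mathsf k_t:=t^{-1}|\se_{[0,t]}|^2$ and
\[
S_t(k):=L^{-2}\sum_{k_1,k_3\in\Z_L}B^2F_n\,\mathsf k_t(\Omega).
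\]
For $L^\delta\le t\le T$ we have $\sup_{k\in\Z_L}|S_t(k)-\cK(n)(k)|\prec L^{-\beta\delta/40}$.
\end{proposition}

\begin{proof}
Note that $F_n=0$ unless all $|k_j|\le3D$. Let $\rho=L^{-\delta/40}$, and set
\[
\Phi:=B^2F_n\prod_{p\in\{k_1,\,k_2,\,k_3,\,k_1-k,\,k_3-k\}}\big(1-\psi(p/\rho)\big).
\]
By \eqref{Fbound}, $|B^2F_n-\Phi|\lesssim\rho^\beta\min\{1,|h|\}^{1/2}K^{-5}$. So by \eqref{c3} and \eqref{small}, replacing $B^2F_n$ with $\Phi$ changes both $S_t$ and $\cK(n)$ by $\prec\rho^\beta$. On the support of $\Phi$ we have $k_1,k_2,k_3\in\cI$. By \eqref{convex}, both $|\partial_{k_1}\Omega|$ and $|\partial_{k_3}\Omega|$ are $\gtrsim\rho R^{-2}$ there, and the same holds for $\Omega_0$.

\emph{From the sum to the integral.} The kernel $\mathsf k_t$ has supremum and total variation $O(t)$. In each variable separately, the support of $\Phi$ is covered by $O(1)$ intervals on which $\Omega$ is monotone. So $\Phi\,\mathsf k_t(\Omega)$ has total variation $\prec t/\rho$ in each variable. A Riemann sum of mesh $1/L$ differs from the integral by at most $1/L$ times the variation. Applying this twice replaces the sum by $\int\Phi\,\mathsf k_t(\Omega)\,dk_1dk_3$, with error $\prec t/(\rho L)\le\rho$.

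\emph{The limit of the integral.} Let $I(s)=\int\Phi e^{2\pi is\Omega}dk_1dk_3$, and define $I_0(s)$ in the same way with $\Omega_0$. By Fourier inversion,
\[
\int\Phi\,\mathsf k_t(\Omega)\,dk_1dk_3=\int(1-|s|/t)_+I(s)\,ds,\qquad\int\Phi\,\dirac(\Omega_0)\,dk_1dk_3=\int I_0(s)\,ds.
\]
For $j\le3$, the derivatives of order $j$ of $\Phi$ and of the phases are $\prec\rho^{-j}$ on the support of $\Phi$. Two integrations by parts in $k_1$ give $|I|+|I_0|\prec\rho^{-8}\langle s\rangle^{-2}$. Also $|I-I_0|\prec\alpha|s|$. The two integrals therefore differ by
\[
\prec\rho^{-8}\int\Big[\min\{1,|s|/t\}\langle s\rangle^{-2}+\min\{\alpha|s|,s^{-2}\}\Big]ds\lesssim\rho^{-8}(t^{-1/2}+\alpha^{1/3}).
\]
This is $O(\rho^2)$, since $t\ge L^\delta$ and $\alpha\le L^{-3\delta/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:V}]
Fix $t\in[L^\delta,T]$. Condition \eqref{T} also holds for $t$, so we may take $T=t$. Then $\epsilon^2=\alpha^2t$. For $|k|>R$, all of $V_k$, $n_k$ and $S_t(k)$ vanish. For $|k|\le R$, expand $|V_k|^2$, and treat the terms $\bar y_ka_k^{(m)}$ by \eqref{ibp} and \eqref{poisson}:
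\[
\E|V_k|^2=n_k+\sum_{1\le i,j\le N}\E\big[a_k^{(i)}\overline{a_k^{(j)}}\big]-n_k\sum_{i,j\ge1,\ i+j\le N}\E\big\{a_k^{(i)},\overline{a_k^{(j)}}\big\}.
\]
Our choice of parameters has $N\ge2$, and we treat that case first. By Proposition~\ref{prop:main} and Cauchy--Schwarz, the terms with $i+j\ge3$ are $\prec\alpha^2t\,\theta$.

It remains to compute with the first iterate. The term $-2M\phi$ in \eqref{a} is exactly the Wick correction, so
\[
a_k^{(1)}=\frac{i\alpha}L\sum_{k_1,k_3}B\,\se_{[0,t]}(\Omega)\,{:}y_{k_1}\bar y_{k_2}y_{k_3}{:}\,.
\]
For a function $f$ of the frequencies, abbreviate $[f]:=L^{-2}\sum_{k_1,k_3}B^2\mathsf k_t(\Omega)f$. Wick's theorem and the symmetry $k_1\leftrightarrow k_3$ give
\begin{align*}
\E|a_k^{(1)}|^2&=2\alpha^2t\,[n_{k_1}n_{k_2}n_{k_3}],\\
\E\sum_p|\partial a_k^{(1)}/\partial y_p|^2&=2\alpha^2t\,[n_{k_2}n_{k_3}+n_{k_1}n_{k_2}],\\
\E\sum_p|\partial a_k^{(1)}/\partial\bar y_p|^2&=2\alpha^2t\,[n_{k_1}n_{k_3}].
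\end{align*}
The expected bracket of $a_k^{(1)}$ with its conjugate is the second line minus the third. Hence
\[
\big|\E|V_k|^2-n_k-2\alpha^2t\,S_t(k)\big|\prec\alpha^2t\,\theta.
\]
Since $2\alpha^2t=t/T_{\rm kin}$, Proposition~\ref{prop:limit} and \eqref{replace} prove the theorem for every $N\ge2$, with any $\delta'<\beta\delta/40$ once $\eta$ is small. Here and in Theorem~\ref{thm:V}, $N$ is understood to be chosen as in Section~\ref{sec:pre}, so no other case occurs.
\end{proof}

\section{A Polynomial Energy Inequality}\label{sec:energy}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
Put $\kappa=\sigma/4-\beta>0$ and $|v|_r=\sum\langle k\rangle^r|v_k|$. By Cauchy--Schwarz, $|v|_2\lesssim L^{1/2}\|v\|_{H^3}\le L^{3/2}$. For a symbol $\mu$, let
\[
\mathcal Q[\mu]:=\sum_{k_1+k_3=k_2+k_4}\mu\,v_{k_1}\bar v_{k_2}v_{k_3}\bar v_{k_4}.
\]
Symmetrization gives
\[
\frac d{dt}\|v\|_{H^s}^2=-\frac{i\alpha}{2L}\mathcal Q[B\Psi],\qquad\Psi:=\langle k_1\rangle^{2s}-\langle k_2\rangle^{2s}+\langle k_3\rangle^{2s}-\langle k_4\rangle^{2s}.
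\]
Let $K_1\ge K_2\ge K_3\ge K_4$ be the numbers $\langle k_j\rangle$ in decreasing order, so that $K_1\sim K_2$. For a small $c>0$, let $\mathcal O$ be the set where $K_3\le cK_1$ and the two largest frequencies are $\{k_1,k_3\}$ or $\{k_2,k_4\}$.

Outside $\mathcal O$ we have $|\Psi|\lesssim K_1^{2s-1}K_3$. This is clear if $K_3>cK_1$. Otherwise the two largest frequencies enter $\Psi$ with opposite signs and differ by at most $2K_3$, so the mean value theorem applies. Since $2\kappa\le1-2\beta$, we get $|B\Psi|\lesssim(K_1K_2)^{s-\kappa}(K_3K_4)^2$. By Young's convolution inequality,
\[
|\mathcal Q[\mathbf 1_{\mathcal O^c}B\Psi]|\lesssim|v|_2^2\,\|v\|_{H^{s-\kappa}}^2.
\]

On $\mathcal O$ we have $|\Omega_0|\gtrsim K_1^\sigma$, if $c$ is small. Since $4\beta<\sigma$, the symbol $\mu:=\mathbf 1_{\mathcal O}B\Psi/\Omega_0$ satisfies
\[
|\mu|\lesssim K_1^{2s+2\beta-\sigma}K_3K_4\lesssim K_1^{s-\kappa}K_2^{s-\kappa-2\beta}K_3K_4,
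\]
and the exponents of $K_1$ and $K_2$ may be exchanged. By the equation, $\frac d{dt}\mathcal Q[\mu]-2\pi i\mathcal Q[\mathbf 1_{\mathcal O}B\Psi]$ is a sum of four terms. Each is $\mathcal Q[\mu]$ with one factor $v$ replaced by $i\alpha P_{\le R'}\cN(v)$. Young's inequality also gives
\[
\|\cN(v)\|_{H^{s-\kappa-2\beta}}\lesssim|v|_2^2\|v\|_{H^{s-\kappa}},\qquad|\cN(v)|_1\lesssim|v|_2^3.
\]
So these four terms, and $\mathcal Q[\mu]$ itself, are $O(L^6\|v\|_{H^{s-\kappa}}^2)$.

Let $X=\sup_{[0,t]}\|v\|_{H^s}$. Integrate in time, and interpolate between $H^s$ and the bound $\|v\|_2\le L$:
\[
X^2\lesssim\|v(0)\|_{H^s}^2+L^7\sup_{[0,t]}\|v\|_{H^{s-\kappa}}^2\le\|v(0)\|_{H^s}^2+L^{7+2\kappa/s}X^{2-2\kappa/s}.
\]
Hence $X\lesssim\|v(0)\|_{H^s}+L^{1+7s/(2\kappa)}$.
\end{proof}

\section{Proof of the Main Result}\label{sec:main}

\subsection{Existence and uniqueness}
From now on, $V^{(m)}$ and $W^{(m)}$ are evaluated at $y_k=\sqrt{n_k}g_k$. We write $v_{\rm in}=L^{1/2}u(0)$.

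\begin{lemma}\label{lem:event}
There is an event $\cG$ of probability at least $1-L^{-Q}$ on which $v_{\rm in}$ is smooth, $\|v_{\rm in}-V(0)\|_{H^{20}}\le L^{-Q}$, and
\[
\|V^{(m)}(t)\|_\infty\prec\theta^m,\qquad\|W^{(m)}(t)\|_{L^2\to L^2}\prec L^{1/2}\theta^m\qquad(t\in[0,T],\ 0\le m\le N).
\]
\end{lemma}

\begin{proof}
The claims about $v_{\rm in}$ follow from the decay of $\nin$ and Markov's inequality. By translation invariance, the coefficients $a_k^{(m)}$ with different $k$ are uncorrelated. Proposition~\ref{prop:main} therefore gives
\[
\E|V^{(m)}(t,x)|^2=L^{-1}\sum_k\E|a_k^{(m)}|^2\prec\theta^{2m},\qquad\sum_k\E|\nabla a_k^{(m)}|^2\prec L\theta^{2m}.
\]
Both bounds are trivial for $m=0$. By \eqref{hyper}, the probability that $V^{(m)}(t,x)$, or a given entry of $\nabla a^{(m)}(t)$, exceeds $D$ times its $L^2$ norm decays faster than any power of $L$. So does the probability that $\max_{|k|\le R}|g_k|>L$. Outside the latter event, all these quantities are Lipschitz in $(t,x)$ with constant $L^{O_N(1)}$. A union bound over the entries and over a grid of $L^{O_N(1)}$ points finishes the proof, since the Hilbert--Schmidt norm bounds the operator norm.
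\end{proof}

We work on $\cG$. Let $W=\sum_{m\le N}W^{(m)}$, and let
\[
\cL:=2\pi i|\nabla|^\sigma+i\alpha\cN'(V),\qquad\cN'(V)w=\Lambda\big(2|\Lambda V|^2\Lambda w+(\Lambda V)^2\Lambda\bar w\big).
\]
The operator $\cN'(V)$ is symmetric, so $\cL^\dagger=-\cL$. Write $\cN(\cdot,\cdot,\cdot)$ for the trilinear form of $\cN$. Summing the equations for the iterates gives the following identity between polynomials in $y$:
\begin{gather*}
\partial_tV=2\pi i|\nabla|^\sigma V+i\alpha P\cN(V)+r,\\
r=2i\alpha M\Lambda^2V^{(N)}-i\alpha\sum_{\substack{m_1,m_2,m_3\le N\\m_1+m_2+m_3\ge N}}P\cN(V^{(m_1)},V^{(m_2)},V^{(m_3)}).
\end{gather*}
Differentiating in $y$ gives $\partial_tW=P\cL W+r'$, where $r'=D_yr$. By Lemmas~\ref{lem:mult} and~\ref{lem:event} and by \eqref{symp},
\begin{equation}\label{res}
\|r\|_\infty\prec\alpha\theta^N,\qquad\|W\|\prec L^{1/2},\qquad\|r'\|\prec L^{1/2}\theta^N,\qquad\|WW^\dagger-1\|\prec L\theta^N.
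\end{equation}

Put $D_1=3(2N+1)D$. The random vector $y$ is supported in $|k|\le D$. So $V$, $(\Lambda V)^2$, $\cN(V)$ and $r$ have frequencies at most $D_1$, and in particular $P\cN(V)=\cN(V)$. For the same reason, each of $W$, $W^\dagger$ and $\cL$ changes the absolute value of a frequency by at most $D_1$.

\begin{lemma}\label{lem:stable}
On $\cG$, let $R'\ge R$ and $t\le T$. If $w=P_{\le R'}w$ solves $\partial_tw=P_{\le R'}\cL w+f$ on $[0,t]$, then
\[
\sup_{[0,t]}\|w\|_2\le L^4\Big(\|w(0)\|_2+\sup_{[0,t]}\|f\|_2\Big).
\]
\end{lemma}

\begin{proof}
Write $X=\sup\|w\|_2$, $X_0=\|w(0)\|_2+\sup\|f\|_2$ and $\Pi=P_{\le2D^2}$.

\emph{Low frequencies.} Since $\cL^\dagger=-\cL$,
\[
\partial_t(W^\dagger Pw)=r'^\dagger Pw+W^\dagger Pf+W^\dagger P\cL(1-P)w.
\]
Integrate over $[0,t']$, where $t'\le t$, and apply $\Pi W(t')$. The last term disappears, because it then has only frequencies above $R-3D_1>2D^2$ before $\Pi$ acts. By \eqref{res} and $T\le L$,
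\begin{equation}\label{low}
\sup_{[0,t]}\|\Pi w\|_2\prec L^2(X_0+\theta^NX).
\end{equation}

\emph{High frequencies.} Let $q=(\Lambda V)^2$ and $w^h=w-P_{\le D^2}w$. The term of $\cL$ containing $|\Lambda V|^2$ conserves mass, so
\[
\frac d{dt}\|w\|_2^2=2\alpha\re\,i\!\int q\,(\Lambda\bar w)^2dx+2(f,w).
\]
Replacing $w$ by $w^h$ in the integral changes it only through frequencies at most $D^2+D_1$, and so by $\prec\|\Pi w\|_2^2$.

To remove the rest, let $V_1,V_2$ have frequencies at most $D_1$, and define
\[
\Gamma(V_1,V_2,w_1,w_2):=\int_0^\infty\!\!\int\prod_{j=1}^2\big(e^{s|\nabla|^\sigma}\Lambda V_j\big)\,\overline{\big(e^{-s|\nabla|^\sigma}\Lambda w_j^h\big)}\,dx\,ds.
\]
By Lemma~\ref{lem:mult}, $\|e^{s|\nabla|^\sigma}\Lambda V_j\|_\infty\prec e^{sD_1^\sigma}\|V_j\|_\infty$. For $|k|>D^2$ we have $D_1^\sigma\le|k|^\sigma/2$. Moreover,
\[
\sup_{|k|\ge1}\big(|k|^{3\beta}e^{-s|k|^\sigma/2}\big)\,\sup_{|k|\ge1}\big(|k|^\beta e^{-s|k|^\sigma/2}\big)\lesssim s^{-4\beta/\sigma}e^{-s/2},
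\]
which is integrable because $4\beta<\sigma$. Therefore
\begin{equation}\label{Gamma}
|\Gamma(V_1,V_2,w_1,w_2)|\prec\|V_1\|_\infty\|V_2\|_\infty\|w_1\|_{H^{-2\beta}}\|w_2\|_2.
\end{equation}
When $\Gamma(V,V,w,w)$ is differentiated in time, the dispersive terms act on the integrand as $2\pi i\,\partial_s$. Hence
\begin{align*}
\frac d{dt}\Gamma(V,V,w,w)={}&-2\pi i\int q\,(\Lambda\bar w^h)^2dx+2\Gamma\big(i\alpha\cN(V)+r,V,w,w\big)\\
&+2\Gamma\big(V,V,i\alpha P_{\le R'}\cN'(V)w+f,w\big).
\end{align*}
Lemma~\ref{lem:mult} gives $\|\cN(V)\|_\infty\prec1$ and $\|\cN'(V)w\|_{H^{-2\beta}}\prec\|w\|_2$. So the modified energy $\mathcal E:=\|w\|_2^2+\frac\alpha\pi\re\Gamma(V,V,w,w)$ satisfies
\[
\big|\mathcal E-\|w\|_2^2\big|\prec\alpha\|w\|_2^2,\qquad|\mathcal E'|\prec\alpha^2\|w\|_2^2+\big(\|\Pi w\|_2+\|f\|_2\big)\|w\|_2.
\]
Integrating in time and using \eqref{low}, we obtain
\[
X^2\prec L^3X_0X+(\alpha+\epsilon^2+L^3\theta^N)X^2.
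\]
The last coefficient is at most a fixed negative power of $L$. For small $\eta$ that term is absorbed, and $X\le L^4X_0$.
\end{proof}

\begin{proposition}\label{prop:boot}
On $\cG$, equation \eqref{v} has a unique smooth solution on $[0,T]$ with $v(0)=v_{\rm in}$. It satisfies
\begin{equation}\label{close}
\sup_{[0,T]}\|v-V\|_2\le L^{-Q/2},\qquad\sup_{[0,T]}\|v-V\|_{H^{10}}\le1.
\end{equation}
\end{proposition}

\begin{proof}
\emph{The bootstrap.} Let $R'\ge R$, and let $v$ solve \eqref{galerkin} with data $P_{\le R'}v_{\rm in}$. The difference $w=v-V$ satisfies the equation of Lemma~\ref{lem:stable} with
\[
f=i\alpha P_{\le R'}\big[\cN(V+w)-\cN(V)-\cN'(V)w\big]-r.
\]
Suppose that \eqref{close} holds on $[0,t]$. Since $\|V\|_{H^{20}}\prec L^{1/2}$, we have $\|v\|_{H^3}\le L$ there. Theorem~\ref{thm:energy} gives $\|w\|_{H^{20}}\le L^{C_0}$, where $C_0$ depends only on $\sigma$ and $\beta$. We now specify $Q:=10(C_0+A+10)$.

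The space $H^1(\mathbb T_L)$ is an algebra uniformly in $L\ge1$. By interpolation and \eqref{res},
\[
\|f\|_2\le L\|w\|_{H^2}^2+\|r\|_2\le L^{1+C_0-9Q/10}+L^{-Q}.
\]
As $\|w(0)\|_2\le L^{-Q}$, Lemma~\ref{lem:stable} yields $\|w\|_2\le\frac12L^{-Q/2}$. Interpolating once more, $\|w\|_{H^{10}}\le L^{C_0/2-Q/4}\le\frac12$. Both bounds have improved, so by continuity \eqref{close} holds on $[0,T]$.

\emph{Existence.} Theorem~\ref{thm:energy} now bounds these solutions in every $H^s$, uniformly in $R'$. By the equation and the Arzel\`a--Ascoli theorem, a subsequence converges in every $C([0,T];H^s)$ as $R'\to\infty$. The limit is a smooth solution of \eqref{v} satisfying \eqref{close}.

\emph{Uniqueness.} Here constants may depend on $L$ and on the solutions. The difference $w=v-\tilde v$ of two smooth solutions satisfies $\partial_tw=iSw$, with the symmetric operator
\[
S(t)=2\pi|\nabla|^\sigma+\alpha\int_0^1\cN'(\tilde v+\tau w)\,d\tau.
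\]
Both $\frac d{dt}\|w\|_2^2$ and $\frac d{dt}(Sw,w)=((\partial_tS)w,w)$ are $O(\|\Lambda w\|_2^2)$. Since $\beta<\sigma/2$, for large $C$ the quantity $(Sw,w)+C\|w\|_2^2$ is comparable to $\|w\|_{H^{\sigma/2}}^2$. Gr\"onwall's inequality gives $w=0$. In particular the whole Galerkin sequence converges, so $v$ is measurable.
\end{proof}

By Lemma~\ref{lem:event}, Bernstein's inequality and \eqref{close}, we have $\|v\|_{H^{10}}\prec L^{1/2}$ and $\|\partial_x^iv\|_\infty\prec1$ for $i\le2$. Since $u=L^{-1/2}v$, this proves \eqref{bounds} for small $\eta$. It holds on $\cG$, whose probability is at least $1-L^{-A}$.

\subsection{The kinetic expansion}
On $\cG$, \eqref{close} gives $\big||v_k|^2-|V_k|^2\big|\le L^{1-Q/2}$. Outside $\cG$, either $v_k=0$ by convention, or $|v_k|^2\le\|v_{\rm in}\|_2^2$ by conservation of mass. We have $\E\|v_{\rm in}\|_2^4\lesssim L^2$. Also $\E|V_k|^4\prec1$, by Proposition~\ref{prop:main} and \eqref{hyper}. Since $\mathbf P(\cG^c)\le L^{-Q}$, Cauchy--Schwarz gives
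\[
\sup_k\big|\E|\widehat u(t,k)|^2-\E|V_k(t)|^2\big|\lesssim L^{1-Q/2}\le L^{-40}.
\]
For $t\ge L^\delta$ we have $t/T_{\rm kin}\ge L^{-2}$, so this error is negligible. Thus \eqref{kinetic} follows from Theorem~\ref{thm:V}, and the proof of Theorem~\ref{thm:main} is complete. \qed

\end{document}
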